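\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype,amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\usepackage{enumitem}
\setlist{nosep}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\title{Exact Storage-Repair-Bandwidth Tradeoff for Linear Storage Codes under Arbitrary Interactive Repair}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\vspace{-2em}
\begin{abstract}
The known converses that separate exact repair from functional repair let each helper speak once, without hearing the others. We remove this restriction for linear storage codes, for all $(n,k,d)$. Repair may be any classical communication protocol: nonlinear, randomized and multi-round, with free feedback and with messages between helpers. Only the information that the whole conversation reveals about the file is charged. We prove that the cascade codes of Elyasi and Mohajer remain optimal along the entire tradeoff. The converse holds more generally when the codewords form a finite group. It follows from two inequalities and a maximum principle, and needs no computation. For completely arbitrary storage maps, we obtain the same conclusion for $k\le3$, and in the low-bandwidth range for $k=d$.
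\end{abstract}

\section{Introduction}

An $(n,k,d)$ regenerating code spreads a file over $n$ nodes so that any $k$ of them determine it, and any $d$ survivors can rebuild a lost node. Under functional repair, the tradeoff between storage and repair bandwidth is the cut-set bound \cite{dimakis}. Tian \cite{tian4} showed that exact repair costs strictly more already for $(4,3,3)$. Entropy linear programs then settled $k=d=n-1$ up to $n=7$ \cite{tian5,ct2022,tian67}, with layered codes \cite{layered} optimal in each case. The last of these papers, which is the starting point of this note, asked about general parameters. Other outer bounds for arbitrary codes appear in \cite{duursma14,mt,sasidharan}.

Much more is now known. For $k=d$, the linear tradeoff was found in \cite{linear,duursma,determinant}, and Tian \cite{tiankd} removed the linearity assumption by using conditional copies. For $k<d$, the best constructions are the cascade codes \cite{cascade} and the Moulin codes \cite{moulin}, which have the same parameters. They were recently proved optimal for all $(n,k,d)$ when both storage and repair are linear \cite{linearall}, and without linearity when $k=4$ \cite{kfour}.

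All of these exact-repair converses concern one-round repair, in which a message is a function of its sender's content alone. A storage system can do more. The replacement node can choose its next request after seeing earlier answers, and helpers can overhear, relay or combine each other's messages \cite{patra}. The cut-set bound survives such interaction, but the arguments that go beyond it use the one-round assumption directly. In \cite{tian67} a node determines its outgoing messages, and in \cite{tiankd} a copy taken over a node preserves the joint law with those messages for the same reason. Interaction can be eliminated from a linear protocol by subtracting earlier messages. There is no such reduction for nonlinear protocols, and nonlinear repair can outperform linear repair even for Reed--Solomon codes \cite{contamo}. One may therefore ask whether the penalty for exact repair is unavoidable, or comes from restricting how the nodes talk.

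This note shows that it is unavoidable for every linear storage code and all $(n,k,d)$: no repair protocol improves on the cascade tradeoff. The result contains the converse of \cite{linearall}. To our knowledge it is the first bound beyond the cut-set bound for general interactive repair. It does need structure in the storage map. Without that structure we prove only the cases in Theorem~\ref{thm:arbitrary}.

The proof assigns to each node a family of costs, defined by minimizing over linear functions of its content. The structure of the storage code makes the quantities being minimized submodular, whatever the protocols do. One inequality relates these costs to the file size. Its ordered chain rule and its use of intersections follow Duursma \cite{duursma}; see also \cite{linear,tiankd}. A second inequality, internal to a node, controls the effect of deleting one repair. The costs have the form of the matroid union formula \cite{oxley}, and the second inequality is proved by splitting at a minimizer, as one splits at a critical subspace for Brascamp--Lieb inequalities \cite{bcct}. The full texts of \cite{linearall,kfour} were not available to us, so we make no comparison with their methods.

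\section{Main Result}

Fix $1\le k\le d<n$, and write $e=d-k$ and $[m]=\{1,\ldots,m\}$. The file is uniform on a finite set and has entropy $B$. Node $i$ stores a function $W_i$ of the file with $H(W_i)\le\alpha$, and any $k$ nodes determine the file. Thus $W=(W_1,\ldots,W_n)$ has entropy $B$. The storage code is a \emph{group code} if the node alphabets are finite groups and the codewords form a subgroup of their direct product. Every linear code over a finite field or ring, with any subpacketization, is a group code.

A \emph{repair protocol} for node $j$, from a given set of $d$ helpers, is a finite sequence of messages $M_1,M_2,\ldots$ over finite alphabets. Message $M_t$ is sent by a helper $s(t)$. It is drawn from an arbitrary distribution that depends only on $W_{s(t)}$ and the earlier messages $M_{<t}$. For every $j$ and every helper set we require a protocol whose transcript $\Pi_j=(M_1,M_2,\ldots)$ satisfies
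\begin{equation}
 H(W_j\mid\Pi_j)=0,\qquad I(W;\Pi_j)\le d\beta.
 \label{eq:repair}
\end{equation}

All parties see all messages, so feedback from the replacement node is free. Random coins can be published as a message that costs nothing. An adaptive speaking order is obtained by letting the helpers take turns and allowing empty messages. The quantity $I(W;\Pi_j)$ is the information cost of the protocol \cite{cswy}. When messages are self-delimiting bit strings, it is at most the expected number of bits sent, not counting the coins. In particular, the usual model with $\beta$ bits from each helper is a special case.

For $0\le\mu\le k$, with $0^0=1$, put
\begin{equation}
 \alpha_\mu=\sum_{a=0}^{\mu}\binom ka e^{\mu-a},\qquad
 \beta_\mu=\sum_{a=1}^{\mu}\binom{k-1}{a-1}e^{\mu-a},\qquad
 B_\mu=k\alpha_\mu-\binom{k}{\mu+1}.
 \label{eq:modes}
\end{equation}
We call this triple \emph{mode} $\mu$. Mode $0$ is $(1,0,0)$, mode $1$ is the minimum-bandwidth point, and mode $k$ is the minimum-storage point. Define
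\[
 B^*(\alpha,\beta)=\max\Bigl\{\sum_\mu\theta_\mu B_\mu:\ \theta_\mu\ge0,\
 \sum_\mu\theta_\mu\alpha_\mu\le\alpha,\ \sum_\mu\theta_\mu\beta_\mu\le\beta\Bigr\}.
\]

\begin{theorem}
\label{thm:main}
For all $1\le k\le d<n$, every group code with repair protocols satisfying \eqref{eq:repair} obeys
\begin{equation}
 B\le B^*(\alpha,\beta).
 \label{eq:main}
\end{equation}
The closure of the set of pairs $(\alpha/B,\beta/B)$ achieved by such codes is exactly
\[
 \operatorname{conv}\{(\alpha_\mu/B_\mu,\ \beta_\mu/B_\mu):1\le\mu\le k\}+\mathbb R_{\ge0}^2 .
\]
If repair only guarantees $H(W_j\mid\Pi_j)\le\eta$, then $B\le B^*(\alpha,\beta)+k\eta$.
\end{theorem}

By Fano's inequality, the last statement shows that a vanishing probability of repair error does not enlarge the region.

\begin{theorem}
\label{thm:arbitrary}
Suppose that $k\le3$, or that $k=d$ and $\beta\le2\alpha/k$. Then \eqref{eq:main} holds for arbitrary storage maps and all protocols satisfying \eqref{eq:repair}.
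\end{theorem}

\begin{samepage}
As an illustration, for $k=5$ the segments joining consecutive modes lie on the following bounds.
\begin{center}
\begin{tabular}{c | l l}
\toprule
modes & $d=5$ & $d=6$\\
\midrule
$1,2$ & $2\alpha+5\beta\ge B$ & $15\alpha+50\beta\ge7B$\\
$2,3$ & $6\alpha+5\beta\ge2B$ & $145\alpha+180\beta\ge46B$\\
$3,4$ & $36\alpha+15\beta\ge10B$ & $181\alpha+129\beta\ge49B$\\
$4,5$ & $4\alpha+\beta\ge B$ & $4\alpha+2\beta\ge B$\\
\bottomrule
\end{tabular}
\end{center}
\end{samepage}
Achievability is due to Elyasi and Mohajer \cite{cascade}. For each $1\le\mu\le k$ and each $n>d$, they construct over a sufficiently large field a linear $(n,k,d)$ code with one-round linear repair and parameters \eqref{eq:modes}, counted in field symbols. Space sharing gives the rest of the region. Only the converses remain to be proved.

Because the converse allows relaying, it also settles a problem on networks.

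\begin{corollary}
Let $k=d=n-1$, and place the nodes on any undirected graph that has a Hamiltonian cycle. Let $d\beta$ bound the total number of bits sent over all links during a repair. The optimal tradeoff for group codes is the one in Theorem~\ref{thm:main}, whatever the graph.
\end{corollary}
\begin{proof}
Publishing every transmission turns a network protocol into a protocol as above, which gives the converse. For $2\le\ell\le n$, put an independent single-parity code on each of the $n$ paths of $\ell$ consecutive vertices of the cycle. Forwarding partial sums along a path restores a lost symbol with $\ell-1$ transmissions. Hence $(\alpha,d\beta,B)=(\ell,\ell(\ell-1),n(\ell-1))$, which is mode $\ell-1$ up to scaling.
\end{proof}

\section{Quotient Costs and a Maximum Principle}
\label{sec:proof}

We begin with two reductions that apply to both theorems. First, keep only $N=d+1=k+e+1$ nodes, and let $\Pi_j$ be the transcript for repairing node $j$ from the other $d$. A group code remains a group code. We take the $N$ transcripts to be independent given $W$.

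Second, mode $k$ has $\alpha_k=(e+1)\beta_k$ and $B_k=k\alpha_k$. If $(e+1)\beta\ge\alpha$, it follows that $B\le k\alpha\le B^*(\alpha,\beta)$. Otherwise let $R$ be the least index with $\beta_R/\alpha_R>\beta/\alpha$. Then $1\le R\le k$ and
\begin{equation}
 (\alpha,\beta)=\theta\,(\alpha_{R-1},\beta_{R-1})+\theta'\,(\alpha_R,\beta_R),
 \qquad \theta,\theta'\ge0 .
 \label{eq:cone}
\end{equation}
It suffices to prove $B\le\theta B_{R-1}+\theta'B_R+k\eta$.

\subsection{Information Cost under Conditioning}

The share of helper $i$ in the repair of node $j$ is
\[
 c_{ij}=\sum_{t:\,s(t)=i}I(W_i;M_t\mid M_{<t}).
\]
The next lemma is the only place where the form of a protocol is used. It holds for any storage map.

\begin{lemma}
\label{lem:protocol}
We have $\sum_{i\ne j}c_{ij}=I(W;\Pi_j)$. Moreover, let $V$ be independent of $\Pi_j$ given $W$, and for each $i\ne j$ let $V_i$ be a function of $V$. Then
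\begin{equation}
 I(W;\Pi_j\mid V)\le\sum_{i\ne j}\min\{c_{ij},\ I(W_i;\Pi_j\mid V_i)\}.
 \label{eq:protocol}
\end{equation}
\end{lemma}
\begin{proof}
Fix $t$, and put $i=s(t)$ and $\nu_t=H(M_t\mid M_{<t},W_i)$. Given $(M_{<t},W_i)$, the message $M_t$ is independent of $(W,V)$. Therefore
\begin{align*}
 I(W;M_t\mid M_{<t},V)&=H(M_t\mid M_{<t},V)-\nu_t\\
 &\le H(M_t\mid M_{<t},V_i)-\nu_t=I(W_i;M_t\mid M_{<t},V_i)\\
 &\le H(M_t\mid M_{<t})-\nu_t=I(W_i;M_t\mid M_{<t}).
\end{align*}
Summed over the rounds of helper $i$, the second line is at most $I(W_i;\Pi_j\mid V_i)$ and the third equals $c_{ij}$. Summing over $i$ gives \eqref{eq:protocol}. For constant $V$ the three lines are equal, which gives the first assertion.
\end{proof}

In particular, the average $\bar\beta$ of $c_{ij}$ over all ordered pairs $i\ne j$ satisfies $\bar\beta\le\beta$.

\subsection{Quotients of a Node}

For the rest of this section the storage code is a group code $C$. Replace each alphabet by the projection $G_i$ of $C$, so that $W_i$ is uniform on $G_i$. A \emph{quotient} of node $i$ is a random variable $T=W_i\bmod L$, where $L$ is a normal subgroup of $G_i$. A reader interested only in codes over a field may take the quotients to be the linear functions of $W_i$.

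Write $T\le T'$ if $T$ is a function of $T'$. The quotients of a node form a finite lattice. If $T,T'$ correspond to $L,L'$, then $T\vee T'$ corresponds to $L\cap L'$ and $T\wedge T'$ corresponds to $LL'$. A function $F$ on this lattice is \emph{submodular} if $F(T)+F(T')\ge F(T\vee T')+F(T\wedge T')$, and \emph{modular} if equality always holds.

\begin{lemma}
\label{lem:lattice}
Fix $i\ne j$, and put $\phi_j(T)=I(W_i;\Pi_j\mid T)$ for quotients $T$ of node $i$.
\begin{enumerate}[label=(\alph*)]
\item The entropy $H$ is modular. The function $\phi_j$ is submodular and nonincreasing, and $\phi_j+H$ is nondecreasing.
\item Let $Y$ be a tuple of quotients of any nodes. There is a quotient $T'$ of node $i$, not depending on $j$, with $H(W_i\mid T')=H(W_i\mid Y)$ and $\phi_j(T')\le I(W_i;\Pi_j\mid Y)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Modularity of $H$ is the identity $|LL'|\,|L\cap L'|=|L|\,|L'|$. Next,
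\[
 \phi_j(T)=I(W_i;\Pi_j)-I(T;\Pi_j)=I(W_i;\Pi_j)-H(T)+H(T\mid\Pi_j),
\]
which gives both monotonicity claims. The variable $T\vee T'$ is equivalent to the pair $(T,T')$, and $T\wedge T'$ is a function of each of $T$ and $T'$. Hence $H(T\mid\Pi_j)$ is submodular, and so is $\phi_j$.

(b) The tuple $Y$ is the image of the codeword under a homomorphism. Let $C_0$ be its kernel, and let $L$ be the projection of $C_0$ to $G_i$, a normal subgroup. Given $Y$, the codeword is uniform on a coset of $C_0$, so $W_i$ is uniform on a coset of $L$. Thus $T'=W_i\bmod L$ is a function of $Y$, and $H(W_i\mid Y)=\log|L|=H(W_i\mid T')$. The last claim follows from $H(W_i\mid T',\Pi_j)\ge H(W_i\mid Y,\Pi_j)$.
\end{proof}

For an integer $r\ge0$ and a set $J\subseteq[N]\setminus\{i\}$, define the \emph{quotient cost}
\begin{equation}
 f_r(i,J)=\min_T\Bigl\{rH(T)+\sum_{j\in J}I(W_i;\Pi_j\mid T)\Bigr\},
 \label{eq:cost}
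\end{equation}
where $T$ ranges over the quotients of node $i$. Intuitively, a stored symbol is paid for once by each repair in $J$ that uses it, unless it is bought outright at price $r$. For $0\le m\le k$, let $f_r(m)$ be the average of $f_r(i,J)$ over all pairs $(i,J)$ with $|J|=m$. Note that $f_0(m)=0$ and $f_r(0)=0$.

\subsection{The Ordered Repair Inequality}

\begin{lemma}
\label{lem:ordered}
Let $r\ge1$. For each $0\le m\le k$, let $\hat f_r(m)$ be either $f_r(m)$ or $m\beta$. Then
\begin{equation}
 rB-(r-1)k\alpha-k\eta\ \le\ \sum_{m=0}^{k-1}\bigl(\hat f_r(m)-f_{r-1}(m)\bigr)+(e+1)\hat f_r(k).
 \label{eq:ordered}
\end{equation}
\end{lemma}
\begin{proof}
Order the nodes arbitrarily as $1,\ldots,N$, and put $J_i=[\min\{i-1,k\}]$. If $\hat f_r(|J_i|)=f_r(|J_i|)$, let $T_i$ attain the minimum in $f_r(i,J_i)$ and set $u_i=f_r(i,J_i)$. Otherwise let $T_i$ be constant and set $u_i=\sum_{j\in J_i}c_{ij}$. With $c'_{ij}=\min\{c_{ij},I(W_i;\Pi_j\mid T_i)\}$, we have in both cases
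\begin{equation}
 rH(T_i)+\sum_{j\in J_i}c'_{ij}\le u_i .
 \label{eq:ui}
\end{equation}

For $i\le k$, put $Y_i=(W_{<i},T_1,\ldots,T_N)$ and $h_i=H(W_i\mid Y_i)$. The first $k$ nodes determine the file, so
\begin{equation}
 \sum_{i\le k}h_i=H(W\mid T_1,\ldots,T_N)\ge B-\sum_{i\le N}H(T_i).
 \label{eq:hi}
\end{equation}
Let $T'_i$ be the quotient of node $i$ that Lemma~\ref{lem:lattice}(b) associates with $Y_i$. Then $H(T'_i)\le\alpha-h_i$. Using $T'_i$ as a candidate in \eqref{eq:cost} gives
\begin{equation}
 \sum_{j<i}I(W_i;\Pi_j\mid Y_i)\ \ge\ \sum_{j<i}I(W_i;\Pi_j\mid T'_i)\ \ge\ f_{r-1}(i,J_i)-(r-1)(\alpha-h_i).
 \label{eq:candidate}
\end{equation}

Now fix $j\le k$. Apply Lemma~\ref{lem:protocol} with $V=Y_j$, taking $V_i=W_i$ for $i<j$ and $V_i=T_i$ for $i>j$. The helpers $i<j$ contribute zero. The chain rule and the repair condition then give
\[
 \sum_{i=j+1}^{N}c'_{ij}\ \ge\ I(W;\Pi_j\mid Y_j)\ \ge\ \sum_{i=j}^{k}I(W_i;\Pi_j\mid Y_i)
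 \ \ge\ h_j-\eta+\sum_{i=j+1}^{k}I(W_i;\Pi_j\mid Y_i).
\]
Sum over $j\le k$ and use \eqref{eq:candidate}:
\[
 \sum_{i\le N}\sum_{j\in J_i}c'_{ij}\ \ge\ r\sum_{i\le k}h_i-(r-1)k\alpha-k\eta+\sum_{i\le k}f_{r-1}(i,J_i).
\]
By \eqref{eq:ui} and \eqref{eq:hi},
\[
 \sum_{i\le N}u_i\ \ge\ rB-(r-1)k\alpha-k\eta+\sum_{i\le k}f_{r-1}(i,J_i).
\]
Finally, average over all orderings. The average of $u_i$ is at most $\hat f_r(|J_i|)$, since $\bar\beta\le\beta$. The sizes $|J_i|$ are $0,\ldots,k-1$, followed by $e+1$ copies of $k$. This is \eqref{eq:ordered}.
\end{proof}

\subsection{The Deletion Inequality}

\begin{lemma}
\label{lem:deletion}
For $r\ge0$ and $1\le m\le k$,
\begin{equation}
 m\,f_r(m-1)\ \ge\ (m-r-1)f_r(m)+r\,f_{r+1}(m).
 \label{eq:deletion}
\end{equation}
\end{lemma}
\begin{proof}
Fix $i$ and $J$ with $|J|=m$. On the quotients of node $i$, define
\[
 F=rH+\sum_{j\in J}\phi_j,\qquad F^+=F+H,\qquad F_u=F-\phi_u\quad(u\in J).
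\]
These functions are submodular. Their minima are $f_r(i,J)$, $f_{r+1}(i,J)$ and $f_r(i,J\setminus\{u\})$, and they satisfy
\begin{equation}
 \sum_{u\in J}F_u=(m-1)F+rH=(m-r-1)F+rF^+ .
 \label{eq:identity}
\end{equation}
For an interval $\mathcal I=[P,Q]=\{T:P\le T\le Q\}$ of the lattice, put
\[
 \Delta(\mathcal I)=\sum_{u\in J}\min_{\mathcal I}F_u-(m-r-1)\min_{\mathcal I}F-r\min_{\mathcal I}F^+ .
\]
It suffices to show that $\Delta\ge0$ on the whole lattice, because averaging over $(i,J)$ then gives \eqref{eq:deletion}.

If $m\le r$, all these functions are nondecreasing by Lemma~\ref{lem:lattice}(a). They are all minimized at the constant quotient, and $\Delta=0$ by \eqref{eq:identity}. Assume now that $m\ge r+1$. We prove $\Delta(\mathcal I)\ge0$ for every interval, by induction on its number of elements.

\smallskip
\emph{Case 1: some $F_u$ attains its minimum over $\mathcal I$ at a point $S\ne P,Q$.}
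Any submodular $G$ satisfies $G(T)\ge G(T\wedge S)+G(T\vee S)-G(S)$, and hence
\begin{equation}
 \min_{\mathcal I}G\ \ge\ \min_{[P,S]}G+\min_{[S,Q]}G-G(S).
 \label{eq:split}
\end{equation}
Equality holds if $G$ has a minimizer over $\mathcal I$ that is comparable with $S$. Indeed, one of the two minima on the right then equals the left side, and the other is at most $G(S)$.

Both $F$ and $F^+$ have such minimizers. For $T\in\mathcal I$, submodularity and the minimality of $F_u(S)$ give
\[
 F_u(T\vee S)\le F_u(T),\qquad F_u(T\wedge S)\le F_u(T).
\]
Since $F-F_u=\phi_u$ is nonincreasing, $F(T\vee S)\le F(T)$. Since $F^+-F_u=\phi_u+H$ is nondecreasing, $F^+(T\wedge S)\le F^+(T)$.

Apply \eqref{eq:split} to every $F_v$ with $v\in J$, and with equality to $F$ and $F^+$. The values at $S$ cancel by \eqref{eq:identity}. Thus $\Delta(\mathcal I)\ge\Delta([P,S])+\Delta([S,Q])\ge0$.

\smallskip
\emph{Case 2: every $F_u$ attains its minimum over $\mathcal I$ at $P$ or at $Q$.}
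Adding constants to $H$ and to the $\phi_j$ does not change $\Delta$, by \eqref{eq:identity}. We may therefore normalize $H(P)=0$ and $\phi_j(Q)=0$. Put $h=H(Q)$, $b_j=\phi_j(P)$ and $b=\sum_{j\in J}b_j$. Lemma~\ref{lem:lattice}(a) gives $0\le b_j\le h$. Evaluating at the two endpoints,
\[
 \min_{\mathcal I}F_u=\min\{rh,\,b-b_u\},\quad
 \min_{\mathcal I}F\le x:=\min\{rh,\,b\},\quad
 \min_{\mathcal I}F^+\le y:=\min\{(r+1)h,\,b\}.
\]
Let $p$ be the number of $u$ with $b-b_u<rh$. The corresponding $b_u$ sum to at most $\min\{ph,b\}$, so
\[
 \sum_{u\in J}\min_{\mathcal I}F_u\ \ge\ (m-p)rh+pb-\min\{ph,b\}.
\]
If $p\ge r+1$, the right side is at least
\[
 (m-p)rh+(p-r-1)b+rb\ \ge\ (m-r-1)x+ry .
\]
If $p\le r$, it is at least
\[
 (m-p)rh+pb-ph=(m-r-1)rh+(r-p)(r+1)h+pb\ \ge\ (m-r-1)x+ry .
\]
In both cases $\Delta(\mathcal I)\ge0$.
\end{proof}

\subsection{Equality at the Cascade Parameters}

Fix a mode $\mu$. Give a set $A\subseteq[k]$ the weight $w_A=e^{\mu-|A|}$ if $|A|\le\mu$, and weight zero otherwise. Then $\sum_Aw_A=\alpha_\mu$, and $\sum_{A\ni j}w_A=\beta_\mu$ for each $j\in[k]$. Define
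\[
 f^\mu_r(m)=\sum_Aw_A\min\{r,\ |A\cap[m]|\}.
\]
These would be the quotient costs of a node in which $w_A$ independent symbols are used by exactly the repairs in $A$. We need only their numerical properties.

\begin{lemma}
\label{lem:equality}
The numbers $f^\mu_r(m)$ satisfy \eqref{eq:deletion} with equality, and $f^\mu_r(m)=m\beta_\mu$ for $r\ge\mu$. For $1\le r\le\mu+1$,
\begin{equation}
 rB_\mu-(r-1)k\alpha_\mu=\sum_{m=0}^{k-1}\bigl(f^\mu_r(m)-f^\mu_{r-1}(m)\bigr)+(e+1)f^\mu_r(k).
 \label{eq:equality}
\end{equation}
\end{lemma}
\begin{proof}
By symmetry, $mf^\mu_r(m-1)=\sum_Aw_A\sum_{u\le m}\min\{r,|(A\cap[m])\setminus\{u\}|\}$. Let $a=|A\cap[m]|$. If $a\le r$, the inner sum is $(m-1)a=(m-r-1)a+ra$. If $a>r$, it is $mr=(m-r-1)r+r(r+1)$. This proves the first claim. The second holds because every set of positive weight has size at most $\mu$.

For the third, note that $f^\mu_r(m)-f^\mu_{r-1}(m)$ is the total weight of the sets with $|A\cap[m]|\ge r$. Hence
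\[
 k\alpha_\mu-\sum_{m=0}^{k-1}\bigl(f^\mu_r(m)-f^\mu_{r-1}(m)\bigr)
\]
is the total weight of the pairs $(A,j)$ with $j\in[k]$ and $|A\cap[j-1]|<r$. The pairs with $j\in A$ contribute $f^\mu_r(k)$. A pair with $j\notin A$ corresponds to the set $A'=A\cup\{j\}$ together with one of its first $\min\{r,|A'|\}$ elements. Its weight is $e\,w_{A'}$ if $|A'|\le\mu$, is $1$ if $|A'|=\mu+1$, and is zero otherwise. As $r\le\mu+1$, these pairs contribute $ef^\mu_r(k)+r\binom{k}{\mu+1}$. Now \eqref{eq:equality} follows from $rB_\mu-(r-1)k\alpha_\mu=k\alpha_\mu-r\binom{k}{\mu+1}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Take $R,\theta,\theta'$ from \eqref{eq:cone}, and put $f^*_r=\theta f^{R-1}_r+\theta'f^R_r$. By Lemma~\ref{lem:equality}, $f^*_R(m)=m\beta$. Compare the code with this mixture by setting
\[
 z_r(m)=f_r(m)-f^*_r(m)\quad(0\le r<R),\qquad
 z_R(m)=\min\{f_R(m),m\beta\}-f^*_R(m),
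\]
and $Z_r=\sum_{m=0}^kz_r(m)$. Then $z_r(0)=0$, $Z_0=0$ and $z_R(m)\le0$. Let $\delta=B-\theta B_{R-1}-\theta'B_R$.

Apply Lemma~\ref{lem:ordered} with $\hat f_r=f_r$ for $r<R$, and with $\hat f_R(m)=\min\{f_R(m),m\beta\}$. Equation \eqref{eq:equality} holds for both modes $R-1$ and $R$ whenever $r\le R$. Subtracting it gives
\begin{equation}
 r\delta-k\eta\ \le\ \bigl(Z_r-Z_{r-1}+z_{r-1}(k)\bigr)+e\,z_r(k),\qquad 1\le r\le R .
 \label{eq:zordered}
\end{equation}
For $r<R$, Lemmas~\ref{lem:deletion} and~\ref{lem:equality} show that \eqref{eq:deletion} holds with $z$ in place of $f$; truncating $f_R$ only lowers its right side. Summing over $1\le m\le k$ gives
\begin{equation}
 (k+1)z_r(k)\ \le\ (r+2)Z_r-rZ_{r+1},\qquad 0\le r<R .
 \label{eq:zdeletion}
\end{equation}

Choose $r\in\{1,\ldots,R\}$ with $Z_r$ smallest. Since $Z_r\le Z_R\le0=Z_0$, the value $Z_r$ is nonpositive and is the smallest of $Z_0,\ldots,Z_R$. By \eqref{eq:zdeletion} at $r-1$, and because $r\le k$,
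\[
 (k+1)\bigl(Z_r-Z_{r-1}+z_{r-1}(k)\bigr)\ \le\ 2Z_r+(k-r)(Z_r-Z_{r-1})\ \le\ 0 .
\]
Also $z_r(k)\le0$. For $r=R$ this holds by definition, and for $r<R$ it follows from
\[
 (k+1)z_r(k)\ \le\ 2Z_r+r(Z_r-Z_{r+1})\ \le\ 0 .
\]
Thus \eqref{eq:zordered} gives $r\delta\le k\eta$, and hence $\delta\le k\eta$, as required. \qed

\section{Arbitrary Storage Maps}

\subsection{Proof of Theorem~\ref{thm:arbitrary}}

By \eqref{eq:cone}, it suffices to prove, for each relevant $R$, a linear upper bound on $B$ that is tight at modes $R-1$ and $R$. When $k=d\ge2$, modes $0,1,2$ have $\beta/\alpha=0,1/k,2/k$, so the range $\beta\le2\alpha/k$ is covered by $R=1$ and $R=2$. The bounds below are known for one-round repair \cite{dimakis,duursma14,mt,sasidharan}. We derive them from Lemma~\ref{lem:protocol}, with no assumption on the storage map.

\emph{The cases $R=1$ and $R=k$.} For any ordering of the nodes,
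\begin{equation}
 H(W_j\mid W_{<j})+I(W;\Pi_j\mid W_{\le j})=I(W;\Pi_j\mid W_{<j})\le\sum_{i>j}c_{ij}.
 \label{eq:cut}
\end{equation}
Averaging over orderings gives the cut-set bound $B\le\sum_{j\le k}\min\{\alpha,(N-j)\beta\}$. In particular $B\le\sum_{j\le k}(N-j)\beta=B_1\beta$, which is tight at modes $0$ and $1$. Likewise $B\le(k-1)\alpha+(e+1)\beta$, which is tight at modes $k-1$ and $k$.

\emph{The case $R=2$.} Write $\Pi_J=(\Pi_j)_{j\in J}$, and let $g(m)$ be the average of $I(W_i;\Pi_J)$ over all $i\notin J$ with $|J|=m$. The transcripts $\Pi_{<j}$ determine $W_{<j}$. For $s\le k$, Lemma~\ref{lem:protocol} therefore gives
\[
 I(W;\Pi_{[s]})\le\sum_{j\le s}\sum_{i>j}I(W_i;\Pi_j\mid\Pi_{<j})
 =\sum_{i\le N}I\bigl(W_i;\Pi_{[\min\{i-1,s\}]}\bigr).
\]
Add $H(W\mid\Pi_{[s]})\le\sum_{s<i\le k}\bigl(\alpha-I(W_i;\Pi_{[s]})\bigr)$ and average over orderings:
\begin{equation}
 B\le(k-s)\alpha+\sum_{m<s}g(m)+(e+1)g(s).
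 \label{eq:gupper}
\end{equation}
For a bound in the other direction, the independence of the transcripts given $W$ and the chain rule yield
\begin{align*}
 \sum_{j\le k}I(W;\Pi_j\mid W_{\le j})
 &\ge\sum_{j\le k}I(W;\Pi_j\mid W_{\le j},\Pi_{<j})
 =\sum_{j<i\le k}I(W_i;\Pi_j\mid W_{<i},\Pi_{<j})\\
 &=\sum_{i\le k}\bigl(H(W_i\mid W_{<i})-H(W_i\mid\Pi_{<i})\bigr)
 \ge B-k\alpha+\sum_{i\le k}I(W_i;\Pi_{<i}).
\end{align*}
Insert this in the sum of \eqref{eq:cut} over $j\le k$, and average:
\begin{equation}
 2B+\sum_{m<k}g(m)\le k\alpha+B_1\bar\beta .
 \label{eq:glower}
\end{equation}

If $k=d$, add \eqref{eq:glower} to \eqref{eq:gupper} with $s=k$, and use $g(k)\le\alpha$. The result is
\[
 3B\le(k+1)\alpha+\tbinom{k+1}2\beta .
\]
If $k=3$, add $e+1$ times \eqref{eq:glower} to \eqref{eq:gupper} with $s=2$. Here $B_1=3e+6$, and $g(1)\ge\bar\beta$ because $I(W_i;\Pi_j)\ge c_{ij}$. The result is
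\[
 (2e+3)B\le(3e+4)\alpha+(3e^2+8e+6)\beta .
\]
Substituting \eqref{eq:modes} shows that each bound is tight at modes $1$ and $2$. \qed

\subsection{An Optimal Code That Needs Interaction}

Interaction can reduce the bandwidth of a particular code, even one on the optimal boundary. Let $(n,k,d)=(4,3,3)$, and consider twelve symbols of $\mathbb F_q$ subject to
\[
 a_1+a_2+a_4=0,\qquad b_2+b_3+b_4=0,\qquad v_1+v_3+v_4=0,\qquad x_1+x_2+x_3=a_1b_3 .
\]
Node $i$ stores the three symbols with subscript $i$. This is a layered code with one quadratic term added.

To repair node $1$, nodes $2$ and $4$ send $(x_2,a_2)$ and $(a_4,v_4)$. Node $3$ now knows $a_1$ and sends $(x_3-a_1b_3,\,v_3)$. Node $3$ is repaired symmetrically. Nodes $2$ and $4$ are repaired as in the layered code, since node $2$ receives $a_1$ and $b_3$ in any case. In field symbols, $(\alpha,\beta,B)=(3,2,8)$. This is mode $2$, so the code is optimal by Theorem~\ref{thm:arbitrary}.

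No deterministic one-round scheme repairs node $1$ with two symbols per helper. Suppose one did. Fix a helper's $b$-symbol and the contents of the other helpers. Its remaining two symbols are free, and distinct values of them give distinct values of $W_1$. So for each value of the $b$-symbol, its message is a bijective function of those two symbols. Now fix the messages of nodes $2$ and $3$, set $b_4=0$, and compare $(b_2,b_3)=(0,0)$ with $(b_2,b_3)=(-1,1)$. Each choice determines the contents of nodes $2$ and $3$; mark the second by primes. For any content of node $4$ with $b_4=0$, the decoder sees the same messages in both cases and must output the same $x_1$. Hence $x_2+x_3=x_2'+x_3'+a_2'+a_4$ for every $a_4$, which is impossible.

\section{Conclusion}

For linear storage codes, and for group codes in general, the exact-repair tradeoff does not depend on how repair is organized. Feedback, adaptivity, relaying and nonlinear processing together achieve no point beyond those of cascade codes with one round of linear messages. The group structure enters only through Lemma~\ref{lem:lattice}, and we do not know how to replace that lemma for general storage maps. For $k\ge4$ it remains open whether nonlinear storage combined with interaction can beat the cascade tradeoff. This includes the $(6,5,5)$ and $(7,6,6)$ systems of \cite{tian67}.

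\section*{Disclosure of AI Usage}

The results, proofs and text of this note were produced by Claude, an AI model, starting from \cite{tian67}. The proofs have not been machine-checked or reviewed by a person.

\end{document}
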